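\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\pa}{\partial}
\newcommand{\we}{\wedge}

\begin{document}

\title{Contact classification of second-order PDEs in 4D\\ with half-flat conformal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, locally and up to contact transformations, all holomorphic second-order PDEs in 4D whose characteristic conformal structure is half-flat on every solution. Equivalently, we classify those with a non-trivial dispersionless Lax pair. There are four classes: semilinear equations on a half-flat background, quasilinear equations built from rational curves in a complex surface, Pfaffian equations governed by the Gibbons--Tsarev system, and exactly 160 further equations. One of the latter is an equation for hypersurfaces in the moduli space of eight points on the line, and it has no infinitesimal contact symmetries.
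\end{abstract}

\section{Introduction}

Consider a PDE for a function $u$ of four variables,
\begin{equation}\label{H}
F(x,u,Du,D^2u)=0 .
\end{equation}
All objects are holomorphic, so real-analytic equations should be complexified. We assume that \eqref{H} is \emph{non-degenerate}: the quadratic form $\sum_{i\le j}F_{u_{ij}}\zeta_i\zeta_j$ has rank four. Its inverse then defines a conformal structure on each solution. We call the equation \emph{half-flat} if this structure is always self-dual or anti-self-dual.

\subsection{Formulation of the problem and the main results}

Berjawi, Ferapontov, Kruglikov and Novikov \cite{BFKN} proved that a half-flat equation is of Monge--Amp\`ere type. This condition is not sufficient. They treated three special families and left the classification open. A complete list was known for equations $F(D^2u)=0$ \cite{DF,FKN}, and further examples were constructed in \cite{KM,Kry,PS}. We solve the general problem.

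For an operator field $A$, let $N_A(v,w)=[Av,Aw]-A[Av,w]-A[v,Aw]+A^2[v,w]$ and $d_Af=df\circ A$.

\begin{theorem}\label{T1}
A non-degenerate PDE \eqref{H} is half-flat if and only if, near a generic 1-jet, it is contact equivalent to an equation from one of the following classes.
\begin{itemize}
\item[\rm I.] The equations $g^{ij}(x)u_{ij}=f(x,u,Du)$, where $g$ is half-flat and $f$ is arbitrary.
\item[\rm II.] The quasilinear equations \eqref{II}. They are constructed from a complex surface containing a rational curve of self-intersection $1$, $2$, $3$ or $4$.
\item[\rm III.] The equations
\begin{equation}\label{III}
\sigma\we\sigma=0,\qquad \sigma=dd_Au-db\we du,
\end{equation}
where the functions $a(x),b(x)$ and the operator field $A(x)$, with minimal polynomial of degree four, satisfy
\begin{equation}\label{GT}
N_A(v,w)=w(a)v-v(a)w,\qquad dd_Aa=dd_Ab=0 .
\end{equation}
\item[\rm IV.] The 160 equations \eqref{IV}.
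\end{itemize}
The four classes are disjoint, and the 160 equations are pairwise non-equivalent.
\end{theorem}

Calderbank and Kruglikov \cite{CK} showed that a non-degenerate PDE \eqref{H} is half-flat exactly when it has a non-trivial dispersionless Lax pair. This gives the following.

\begin{theorem}\label{T2}
Classes I--IV exhaust the non-degenerate second-order PDEs in 4D that are integrable via a non-trivial dispersionless Lax pair.
\end{theorem}

\noindent{\bf Remark 1.} Class III with $a=b=0$ is due to Panasyuk and Szereszewski \cite{PS}. The use of a pencil of decomposable 2-forms goes back to Gindikin \cite{Gin}. Class II is in the spirit of Hitchin's minitwistor spaces \cite{Hit} and Calderbank's background geometries \cite{Cal}. Class IV rests on a contact form on the twistor space, as do the equations for half-flat Einstein metrics with non-zero scalar curvature \cite{Ward,Prz,DM}. Here the form is allowed to have poles.

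\medskip
\noindent{\bf Remark 2.} Classes I--III contain functional parameters. We do not decide when two choices of these give equivalent equations, and we do not treat real forms or singular 1-jets.

\medskip
Section 2 describes the equations and shows that they are half-flat. Section 3 shows that there are no others. Section 4 concerns symmetries.

\subsection{The frozen equation}\label{frozen}

Let $J$ be the space of 1-jets, $\theta$ a contact form, $C=\ker\theta$ and $\om=d\theta$. Solutions are Legendrian submanifolds $M\subset J$, and 2-jets are Lagrangian subspaces $L\subset C$.

Fix $o=(x_0,u_0,p_0)\in J$ and substitute $u=u_0+p_0(x-x_0)+\varepsilon^2U((x-x_0)/\varepsilon)$. Letting $\varepsilon\to0$ shows that the frozen equation $F(o,D^2U)=0$ is half-flat too, cf.\ \cite[Remark 2]{BFKN}. We use the following result of \cite{DF,FKN}: \emph{a non-degenerate half-flat equation $F(D^2u)=0$ is $Sp(8)$-equivalent to the linear wave equation or to one of the five heavenly equations of Table 1, and each of these five has solutions that are not conformally flat.}

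For an $\om$-self-adjoint operator $A$ on $C$, put $\om_A=\om(A\,\cdot,\cdot)$. Each heavenly equation has the form
\begin{equation}\label{pf}
\om_A\we\om_A|_L=0,
\end{equation}
where the minimal polynomial $\chi$ of $A$ has degree four.

\begin{center}\footnotesize
Table 1: Heavenly equations, with $\om=\sum dx_i\we du_i$\\[4pt]
\begin{tabular}{|l|l|l|}\hline
Equation & $\om_A$ & $\chi$\\ \hline
$u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2=0$ & $dx_1\we dx_2-dx_3\we du_2+dx_4\we du_1$ & $\la^4$\\
$u_{13}=u_{12}u_{44}-u_{14}u_{24}$ & $dx_1\we du_1+dx_3\we du_4+dx_2\we(dx_4-dx_3)$ & $\la^3(\la-1)$\\
$u_{13}u_{24}-u_{14}u_{23}=1$ & $dx_1\we(du_1+dx_2)+dx_2\we du_2+dx_3\we dx_4$ & $\la^2(\la-1)^2$\\
$u_{11}+u_{22}+u_{13}u_{24}-u_{14}u_{23}=0$ & $dx_1\we du_2-dx_2\we du_1-dx_3\we dx_4$ & $\la^2(\la^2+1)$\\
general heavenly equation & $\sum\phi_i\,dx_i\we du_i$, \ $\phi_i$ distinct & $\prod(\la-\phi_i)$\\ \hline
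\end{tabular}
\end{center}

Near a generic point of $J$, a half-flat equation is therefore of one of two types.
\begin{itemize}
\item \emph{Wave type.} In some coframe $e^i,e_i$ of $C$ with $\om=\sum e^i\we e_i$, the equation for $L=\{e_i=u_{ij}e^j\}$ is $u_{14}=u_{23}$.
\item \emph{Heavenly type.} The equation is \eqref{pf} for a holomorphic field $A$ with $\deg\chi=4$.
\end{itemize}

\subsection{Half-flatness and Lax pairs}\label{alpha}

By Penrose's theorem \cite{Pen}, half-flatness means that one of the two families of null planes $\Pi_\la\subset TM$, $\la\in\PP^1$, lifts to an integrable rank two distribution on $M\times\PP^1$. We call these the $\alpha$-planes and the others the $\beta$-planes.

For the wave type we may take $\Pi_\la=L\cap\{e^3=\la e^1,\ e^4=\la e^2\}$.

For the heavenly type put
$$R=\C[A],\qquad S=\la-A,\qquad \Om=\om(S^{-1}\cdot,\cdot).$$
A prime denotes $\pa_\la$. The Jordan blocks of $A$ come in pairs, so $C\cong R^2$. In a suitable basis $\om(v,w)$ is the coefficient of $A^3$ in $\det_R(v,w)$. A vector $v$ is \emph{cyclic} if $\dim Rv=4$, and then $Rv$ is Lagrangian.

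The planes $K=\langle v,w\rangle$ with $\det_R(v,w)=1$ form a 9-dimensional family. Each gives a Lagrangian subspace $L=K\oplus AK$ with $\ker\om_A|_L=K$. The hypersurface \eqref{pf} is irreducible, being a hyperplane section of the Lagrangian Grassmannian, so these $L$ are its generic points. At such a point the symbol is the non-degenerate form $\zeta(v)\zeta(Aw)-\zeta(w)\zeta(Av)$. Hence
$$\Pi_\la=SK=\ker\Om|_L$$
is a family of null planes, and \eqref{pf} is equivalent to $\Om\we\Om|_L=0$.

For the frozen equation $\Om$ is closed, so this family is integrable. By the result quoted above, the other family is not. Thus the $\Pi_\la$ are the $\alpha$-planes.

We may apply to $\la$ and $A$ a M\"obius transformation depending on the point of $J$. This preserves the equation and changes $\Om\otimes d\la$ by a multiple of $\om$.

\section{Normal forms and examples}

Equations of Class I are obviously half-flat. We describe the other three classes.

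\subsection{Equations of Class II}

Let $\dim N=5$. Consider four generically independent vector fields on $N\times\PP^1$,
$$X_i=X_i^0+\la X_i^1+f_i\pa_\la ,$$
where $X_i^0,X_i^1$ are vector fields on $N$ and the $f_i$ are cubic in $\la$. Define $X_k$ for $k\in\C^4$ by linearity. Let $\cH$ be the sheaf of modules generated by the $X_i$ (by $X_i/\la$ near $\la=\infty$). We call $\cH$ a \emph{Lax module} if two conditions hold:
\begin{itemize}
\item $\cH$ is closed under brackets;
\item for a generic hyperplane $H\subset TN$, the space $K_H=\{k: X_k^0,X_k^1\in H\}$ is two-dimensional, and the vectors $X^0_k,X_k^1$, $k\in K_H$, span $H$.
\end{itemize}
Let $\delta$ be the differential on $\Lambda^\bullet\cH^*$ defined by the bracket. For a hypersurface $M=\{G=0\}\subset N$ write $\delta G=\varphi_0+\la\varphi_1$, where $\varphi_s(X_i)=X_i^s(G)$. The equation of Class II is
\begin{equation}\label{II}
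(\varphi_0\we\varphi_1\we\delta\varphi_1)(X_1,X_2,X_3,X_4)=0\quad\text{on } M .
\end{equation}

Since $\delta^2G=0$, the left-hand side equals $-(\la\varphi_0\we\la\varphi_1\we\delta(\la\varphi_0))(X_1/\la,\dots,X_4/\la)$. It is thus holomorphic on $\PP^1$, hence independent of $\la$. If $k,l$ is a frame of $K_{TM}$, then \eqref{II} says that $[X_k,X_l]\in\langle X_k,X_l\rangle$. Its symbol is $\zeta(X_k^0)\zeta(X_l^1)-\zeta(X_l^0)\zeta(X_k^1)$. So \eqref{II} is a quasilinear half-flat equation with Lax pair $X_k,X_l$.

Lax modules are obtained from free data. Take a surface $\Sigma$ containing a smooth rational curve $\Gamma_0$ of self-intersection $s\in\{1,2,3,4\}$, and a partition $4-s=\sum m_j$. For some of the indices $j$, choose a curve $\gamma_j$ transversal to $\Gamma_0$. Let $N$ be the space of tuples $(\Gamma,a_j,w_j)$, where
\begin{itemize}
\item $\Gamma$ is a curve close to $\Gamma_0$, and the $a_j\in\Gamma$ are distinct points;
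\item $w_j$ is a function germ on $\Gamma$ modulo $(\la-a_j)^{m_j}$;
\item $a_j\in\gamma_j$ if $\gamma_j$ was chosen, and otherwise $w_j$ is the jet of a local coordinate centred at $a_j$.
\end{itemize}
By Kodaira's theorem $\dim N=s+1+\sum m_j=5$.

\begin{proposition}
On the universal curve $N\times\PP^1$, the vector fields $X$ that are vertical for the map to $\Sigma$ and satisfy $X(w_j)=O((\la-a_j)^{m_j})$ form a Lax module. Near a generic point of $N$, every Lax module arises in this way.
\end{proposition}

\begin{proof}
Locally there are coordinates $s_1,s_2,w,q_1,q_2,q_3$, with $s_1,s_2$ coming from $\Sigma$, such that
\begin{equation}\label{loc}
\cH=\langle\pa_{q_1},\pa_{q_2},\pa_{q_3},t^m\pa_w\rangle,\qquad t=s_1\ \text{ or }\ t=w,\qquad m\ge0 .
\end{equation}
So $\cH$ is closed under brackets. On a fibre $\Gamma$, the cokernel of $\cH\to TN\otimes\cO$ is
$$\cN\cong\cO(s)\oplus\bigoplus\cO/(\la-a_j)^{m_j}.$$
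A vector gives the zero section of $\cN$ exactly when it does not move $(\Gamma,a_j,w_j)$. Hence $TN=H^0(\cN)$. It follows that $\cH|_\Gamma$ has no cohomology, so it is $\cO(-1)^4$. A generic map $\cO(1)^2\to\cN$ is onto with kernel $\cO(-2)$. The image $H$ of $H^0(\cO(1)^2)$ is then a hyperplane with the required property.

Conversely, let $\cH$ be a Lax module. It spans at least three directions at each point, so it is generated by three coordinate fields and one vector field on a three-dimensional transversal. This gives \eqref{loc} outside codimension two, hence along a generic fibre.

Suppose that $\pa_\la s_1=\pa_\la s_2=0$ on a hypersurface. For $X\in\cH$ we have $[\pa_\la,X]s_i=-X(\pa_\la s_i)$, so on that hypersurface the map $X\mapsto([\pa_\la,X]s_i)_{i=1,2}$ has rank at most one. But its rank is two, because the $X_i^0,X_i^1$ span $TN$. Thus a generic fibre is transversal to the foliation $s_i=\mathrm{const}$, and the local leaf spaces glue along it to a surface $\Sigma$.

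The self-intersection of the fibre in $\Sigma$ is $s=4-\sum m_j\ge0$. If $s=0$, some covector would annihilate all $X_i^0,X_i^1$, so $s\ge1$. The functions $w$ in \eqref{loc} define a map from $N$ to the space of tuples. Its differential is injective, because $H^0(\cH|_\Gamma)=0$.
\end{proof}

\subsection{Equations of Class III}

Take any $A,a,b$ on a 4-manifold. Put $S=\la-A$, $\hat v=Sv+v(a)\pa_\la$ and
$$[v,w]_S=[Sv,w]+[v,Sw]-S[v,w],\qquad n(v,w)=N_A(v,w)+v(a)w-w(a)v .$$
Let $\alpha=db\,S^{-1}$ and $\beta=du\,S^{-1}$. Expanding the brackets gives
\begin{align}
[\hat v,\hat w]&=\widehat{[v,w]_S}+n(v,w)+dd_Aa(v,w)\,\pa_\la,\label{br}\\
(d\beta-\alpha\we\beta)(\hat v,\hat w)&=\sigma(v,w)-du(S^{-1}n(v,w)).\label{db}
\end{align}
Under \eqref{GT}, the fields $\hat v$ are tangent to a foliation, and $\alpha$ is closed on its leaves. On each leaf the form $\Om=d\beta-\alpha\we\beta$ then satisfies $d\Om=\alpha\we\Om$. So if $\sigma$ has rank two, the distribution $\{\hat v: v\in\ker\sigma\}$ is integrable.

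Equation \eqref{III} is \eqref{pf} for the 2-form $d(\vartheta\circ A)-db\we\vartheta$, where $\vartheta$ is the Liouville form. The corresponding operator on $C$ projects to $A$, so its minimal polynomial has degree four. Hence \eqref{III} is half-flat.

If $A$ has distinct eigenvalues $\phi_i$, then in diagonal coordinates \eqref{GT} is the Gibbons--Tsarev system \cite{GT} with a linear extension:
$$
\pa_j\phi_i=\frac{a_j}{\phi_i-\phi_j},\qquad a_{ij}=-\frac{2a_ia_j}{(\phi_i-\phi_j)^2},\qquad b_{ij}=-\frac{a_ib_j+a_jb_i}{(\phi_i-\phi_j)^2}\qquad(i\ne j).
$$
The equation reads $\sigma_{12}\sigma_{34}-\sigma_{13}\sigma_{24}+\sigma_{14}\sigma_{23}=0$ with
$$\sigma_{ij}=(\phi_j-\phi_i)u_{ij}+\frac{a_iu_j+a_ju_i}{\phi_j-\phi_i}-b_iu_j+b_ju_i .$$
For $a=b=0$ and $\phi_i=x_i$ this is the deformed general heavenly equation of \cite{BFKN}. For non-diagonalisable systems of Gibbons--Tsarev type see \cite{ALPG}.

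\subsection{Equations of Class IV}\label{sIV}

A \emph{label} is a triple of integers $(n,k,\epsilon)$ with $n>k\ge0$ and $\epsilon\in\{0,1\}$. Its \emph{weight} is $n+k+\epsilon$. There are exactly $d$ labels of weight $d$. The number of unordered collections of labels of total weight 8 is therefore the coefficient of $q^8$ in MacMahon's series
$$\prod_{d\ge1}(1-q^d)^{-d}=1+q+3q^2+6q^3+13q^4+24q^5+48q^6+86q^7+160q^8+\cdots$$
Fix such a collection $(n_j,k_j,\epsilon_j)$, and note that $\sum n_j\ge4$. For each label consider triples $(a,x,y)$, where
\begin{itemize}
\item $a\in\PP^1$, and $x,y$ are function germs at $a$ modulo $t^n$ and $t^k$ respectively, with $t=\la-a$;
\item $x'(a)\ne0$ if $n\ge2$, and $x(a)=0$ if $\epsilon=0$.
\end{itemize}
Families of such triples with distinct points $a_j$ form an 8-dimensional manifold $B$. The group $PGL_2$ acts on it locally freely. Put $N=B/PGL_2$, locally identified with a slice in $B$.

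For each label let $\Theta_j$ be the principal part at $t=0$ of
\begin{equation}\label{pp}
P_1\,dx+P_2\,dy+r\,dt/t .
\end{equation}
Here $P_1,P_2$ are polynomials in $1/t$ without constant term, of degrees at most $n,k$. If $\epsilon=0$, the $1/t$ term of $P_1$ is omitted. Write $\Theta=\sum\Theta_j=Q\,d\la+\beta$, where $\beta$ does not involve $d\la$.

We regard the $P_1,P_2,r$ as fibre coordinates on $T^*B$, with Liouville form $\vartheta=\sum_j\operatorname{res}_{a_j}\beta$. On the generator of $B$ corresponding to $v(\la)\pa_\la\in\mathfrak{sl}_2$, this form equals $-\sum\operatorname{res}vQ$. So $T^*N$ is singled out by $Q=O(\la^{-4})$.

A hypersurface $M\subset N$ with a conormal covector field thus carries a 1-form $\Theta$ on $M\times\PP^1$ with $\beta=O(\la^{-2})$. The equation of Class IV is
\begin{equation}\label{IV}
\Theta\we d\Theta\we d\Theta=0 .
\end{equation}
It does not depend on the slice. Indeed, $\Theta\otimes d\la$ is characterised up to scale as a 1-form with values in the canonical bundle of $\PP^1$ whose only poles are of the shape \eqref{pp}.

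\begin{proposition}\label{PIV}
Equation \eqref{IV} is a single half-flat PDE of heavenly type. At a generic point, $Q$ has a pole of order $n_j$ at $a_j$, and $\chi$ has a root of multiplicity $k_j+\epsilon_j$ there. The distribution $\ker\theta\cap\ker\Theta$ is tangent to $\{\la=a_j\}$ if and only if $\epsilon_j=0$.
\end{proposition}

\begin{proof}
Realise $J=\PP T^*N$ as a hypersurface in $T^*N$, with $\theta=\vartheta|_J$. Write $d_J$ for the differential at fixed $\la$. The differential $Q\,d\la^2$ is arbitrary subject to its pole orders. So generically these orders are attained, $Q$ has order exactly $\la^{-4}$ at infinity, and $Q$ has $\sum n_j-4$ zeros.

Restricting $d\Theta$ to $\ker\theta\cap\ker\Theta\cong C$ gives
\begin{equation}\label{OmIV}
\Om=d_J\beta+(\beta'-d_JQ)\we\beta/Q=\om/\la+O(\la^{-2}).
\end{equation}
We claim that each pole has the form $t^{-m}\mu\we\nu+\text{holomorphic}$, with $\mu,\nu$ holomorphic. At a zero of $Q$ of order $m$ this is clear.

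Near $a_j$, absorb $r$ into the coefficient of $t^n$ in $x$; for the label $(1,0,0)$ take $x=t$ and $P_1=r/t$. Then $\Theta=P_1dx+P_2dy+h$ with $h$ holomorphic and $x'\ne0$. On $\ker\Theta$,
$$d\Theta=P_1\,d(P_2/P_1)\we dy-d\log P_1\we h+dh .$$
If $\epsilon=0$, then $dt=O(t)$ on $\ker\Theta$, and the claim holds with $m=k$. If $\epsilon=1$ and $k\ge1$, then $P_1d(P_2/P_1)=t^{-k-1}\mu$ with $\mu=\kappa\,dt+O(t)$ and $\kappa\ne0$. The claim holds with $m=k+1$ and $\nu=dy+nt^kh/\kappa$. If $\epsilon=1$ and $k=0$, take $m=1$, $\mu=dt$ and $\nu=nh$.

The numbers $m$ add up to $\sum(n_j+k_j+\epsilon_j)-4=4$. So the $\C[\la]$-module $\mathcal M$ of principal parts of $\Om(v,\cdot)$, $v\in C[\la]$, is a subquotient of the 8-dimensional module $\bigoplus(\cO/t^m)^2$. By \eqref{OmIV} the map $C\to\mathcal M$ is injective. Hence $C\cong\mathcal M\cong\bigoplus(\cO/t^m)^2$.

Multiplication by $\la$ now defines an operator $A$ on $C$ with $\Om((\la-A)v,\cdot)=\om(v,\cdot)$. It is self-adjoint, and its minimal polynomial is $\prod t^m$. Thus \eqref{IV} is \eqref{pf}. On a solution, the Cauchy characteristics of $\Theta$ give an integrable lift of $\Pi_\la$.

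Finally, the pole orders $m$ are attained. So for $\epsilon=1$ we have $dt\ne0$ on $\ker\theta\cap\ker\Theta$ at $t=0$.
\end{proof}

\noindent{\bf Example.} For eight labels $(1,0,0)$ we get $N=\mathcal M_{0,8}$ and $\Theta=\sum r_j\,d\log(\la-a_j)$. Let $M=\{G(a_1,\dots,a_8)=0\}$ with $G$ M\"obius invariant. Take $r_j$ proportional to $\pa G/\pa a_j$ and normalised by $\sum r_ja_j^3=1$. The $\la^{-2}$ term of \eqref{OmIV} gives the equation
\begin{equation}\label{eight}
(d\beta_1-\beta_1\we\beta_2)^{\we2}=0\ \text{ on } M,\qquad \beta_i=\sum_{j=1}^8r_ja_j^i\,da_j .
\end{equation}

\section{Proofs of the main results}

From now on \eqref{H} is half-flat, and we shrink to generic points of $J$ whenever necessary. We first show that the Lax pair lives on $J\times\PP^1$. For the heavenly type we then derive a Jacobi structure from it, and read off the normal forms from the singularities of that structure.

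\subsection{The Lax pair is induced from the space of 1-jets}

Fix a point of $J$ and a value of $\la$, which is not a root of $\chi$ in the heavenly case. Define a subspace $D\subset C$ and a space $W$ of 2-forms on $D$ as follows.
\begin{itemize}
\item Wave type: $D=\{e^3=\la e^1,\ e^4=\la e^2\}$ and $W=\langle e^1\we e_1+e^2\we e_2,\ e^1\we e_3+e^2\we e_4\rangle$.
\item Heavenly type: $D=C$ and $W=\langle\om,\Om,\Om'\rangle$.
\end{itemize}
As $L$ runs over the equation, the planes $\Pi_\la$ are the generic planes in $D$ on which $W$ vanishes. We call them \emph{admissible}. Let $\sigma_i$ be a basis of $W$ and $v^\perp=\bigcap\ker\sigma_i(v,\cdot)$. The descriptions in Section \ref{alpha} give two facts.
\begin{itemize}
\item[(i)] The covectors $\sigma_i(v,\cdot)$ are independent for $v$ outside a set of codimension at least two.
\item[(ii)] If $\langle v,w\rangle$ is admissible, all the $\sigma_i(v,\cdot)$, $\sigma_i(w,\cdot)$ are independent. Hence $v^\perp+w^\perp=D$.
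\end{itemize}

\begin{lemma}\label{LA}
{\rm(a)} A 2-form vanishing on all admissible planes lies in $W$.

{\rm(b)} The wedge product $D^*\otimes W\to\Lambda^3D^*$ is injective.

{\rm(c)} For the heavenly type, a 3-form $T$ with $T(v,w,S^{-1}v)=0$ for all admissible $\langle v,w\rangle$ has the form $\alpha\we\Om+\gamma\we\om$.

{\rm(d)} A rational function $h$ on $D$ that is linear on admissible planes is linear.
\end{lemma}

\begin{proof}
By (i) and Hartogs' theorem, a polynomial covector vanishing on $v^\perp$ is a combination of the $\sigma_i(v,\cdot)$ with polynomial coefficients. This gives (a). For (b), contract $\sum\mu_i\we\sigma_i=0$ with $v$ and $w$, and use (ii).

For (c) put $B=S^{-1}$. Then $T(v,Bv,\cdot)=\sum_{i=0}^2c_i(v)\,\om(B^iv,\cdot)$ with linear forms $c_i$. Subtracting $c_2\we\Om+(c_1+c_2B)\we\om$ from $T$, we may assume $c_1=c_2=0$. Polarisation gives
$$T(v,Bw,z)-T(Bv,w,z)=c_0(v)\om(w,z)+c_0(w)\om(v,z).$$
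Let $p$ be the minimal polynomial of $B$, and write $(p(s)-p(t))/(s-t)=\sum_{i=0}^3p_i(s)t^i$. Substitute $(p_i(B)v,B^iv)$ for $(v,w)$ and sum over $i$. The left-hand side vanishes, and the right-hand side is $2\sum c_0(p_i(B)v)\,\om(B^iv,z)$. Taking $v$ cyclic shows that $c_0=0$. So $T$ factors through $\Lambda^3_RR^2=0$.

In (d) we have $dh_v(w)=h(w)$ for $w\in v^\perp$. Differentiating in $w$ gives $dh_v=dh_w$ on $v^\perp$, and by symmetry on $w^\perp$. So $dh_v=dh_w$ by (ii). Thus $dh$ is constant on $v^\perp$ and on $w^\perp$. Both subspaces contain $v$, so the Hessian of $h$ at $v$ vanishes on $v^\perp+w^\perp=D$.
\end{proof}

\begin{lemma}\label{lift}
There is a covector $\xi\in D^*$, holomorphic in the point of $J$ and in $\la$, such that on every solution the integrable lift of $\Pi_\la$ is $v\mapsto\hat v=v+\xi(v)\pa_\la$.
\end{lemma}

\begin{proof}
Write $\hat v=v+h\pa_\la$ and $\Pi_\la=\langle v,w\rangle$. For the heavenly type, integrability gives
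$$d\Om(\hat v,\hat w,S^{-1}v)=0,$$
and this determines $h$ because $\Om'(w,S^{-1}v)\ne0$. For the wave type, $h$ is determined by the vanishing of $d(e^3-\la e^1)$ and $d(e^4-\la e^2)$ on $\hat v,\hat w$. In both cases $h$ depends only on the point of $J$, on $\la$, and on $v,w$. The dependence on $v,w$ is rational.

Normalise $v,w$ to be dual to the differentials of two fixed functions on $J$. Then $[\hat v,\hat w]=0$, and in particular $\hat v(h_w)=\hat w(h_v)$, where $h_v,h_w$ are functions of the 2-jet and $\la$.

Let $\zeta\in L^*$ annihilate the $\beta$-plane through $v$, with $\zeta(w)\ne0$. Since $\zeta$ is characteristic, we may add $\zeta^3$ to the 3-jet of a solution. This leaves $\hat v(h_w)$ unchanged, and adds to $\hat w(h_v)$ the derivative of $h_v$ in the direction $\zeta(w)\zeta^2$. So this derivative vanishes.

The directions $\zeta^2$ span all variations of $L$ that keep the $\beta$-plane fixed. These induce all variations of an admissible plane through $v$. Hence $h$ depends on $v$ alone, and Lemma \ref{LA}(d) applies.
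\end{proof}

\subsection{Equations of wave type}

The vectors $\hat v$, $v\in D$, form a rank six distribution $\cD$ on $J\times\PP^1$. Its bracket modulo $\cD$ vanishes on admissible planes. By Lemma \ref{LA}(a),
$$[\hat v,\hat w]\equiv\om(v,w)U_0+\tilde\om(v,w)U_1 \pmod{\cD},$$
where $\om,\tilde\om$ is a local frame of $W$, $\theta(U_0)=-1$ and $\theta(U_1)=0$.

Both forms vanish on $V=\{e^i=0\}$, which is the intersection of the spaces $D$ over all $\la$. So $V$ and its lift $\hat V$ are integrable. Locally, therefore, $J=\PP T^*N$ with $N=J/V$, and the quotient of $J\times\PP^1$ by $\hat V$ is $N\times\PP^1$.

Let $\cD'$ be the module generated by $\cD,U_0,U_1$. The Jacobi identity gives
$$[\,\cdot\,,U_0]\we\om+[\,\cdot\,,U_1]\we\tilde\om\equiv0\pmod{\cD'}.$$
The bundle map in Lemma \ref{LA}(b) is injective on fibres, hence split. So $[\cD,\cD']\subset\cD'$, and $\cD'$ is closed under brackets. It descends to an involutive module $\cH=\cD'/\hat V$ on $N\times\PP^1$.

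On a fibre $\PP^1$ we have $\cD/\hat V\cong\cO(-1)^2$. The forms in $W$ identify the trivial bundle $V$ with $(D/V)^*\otimes W^*$, so $W^*\cong\cO(-1)^2$.

\emph{Suppose $U_1\in\cD$.} Then $\cH$ is a rank three distribution, and on fibres it is $\cO(-1)^2\oplus\cO$. The summand $\cO$ gives a vector field, which we rectify to $\pa_u$. The quotient by $\pa_u$ is an integrable rank two distribution on $(N/\pa_u)\times\PP^1$, and the lifted $\alpha$-planes of every solution project onto it. So all solutions induce the same half-flat structure on $N/\pa_u$. The equation is quasilinear, hence of Class I.

\emph{Suppose $U_1\notin\cD$.} Then $\cH$ is locally free of rank four. On fibres it is an extension of $W^*$ by $\cO(-1)^2$, hence $\cO(-1)^4$. So it has generators $X_i^0+\la X_i^1+f_i\pa_\la$.

At a point $H\in\PP T^*N$ the map $\theta:\cH\to\cO$ is onto. Thus $\dim K_H=2$, and $\cD/\hat V=K_H\otimes\cO(-1)$. It follows that $\cH$ is a Lax module and that every solution satisfies \eqref{II}. Both equations are quasilinear, so they coincide.

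\subsection{Structure equations for the heavenly type}

Let $Z$ be the Reeb field, and extend $\Om$ by $\iota_Z\Om=0$. Put $\eta=d\la-\xi$, and let $\nabla=d_J+\xi\we\pa_\la$ be the differential modulo $\eta$. Then
$$\nabla^2=\nabla\xi\we\pa_\la,\qquad (\nabla\mu)'=\nabla\mu'+\xi'\we\mu' .$$
We write $\equiv$ for equality modulo $\theta$ and $\om$. Lemmas \ref{LA} and \ref{lift} give
\begin{equation}\label{se}
\nabla\Om=\alpha\we\Om+\gamma\we\om\ \text{ on } C,\qquad \nabla\xi\equiv c\,\Om+e\,\Om' .
\end{equation}
All coefficients are rational in $\la$. Differentiating in $\la$ gives $\nabla\Om'\equiv(\alpha-\xi')\we\Om'+\alpha'\we\Om$.

\begin{lemma}\label{e0}
We have $e=0$. If $c=0$, then $\nabla\alpha\equiv0$.
\end{lemma}

\begin{proof}
Compare the coefficients of $\Om'$ in $\nabla(\nabla\xi)=\nabla\xi\we\xi'$, using Lemma \ref{LA}(b). This gives $\nabla e\equiv e(2\xi'-\alpha)$. If $e\ne0$, then $\alpha\equiv2\xi'-\nabla\log e$, so $\nabla\alpha\equiv2e\Om''$ modulo $\Om,\Om'$.

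On the other hand, applying $\nabla$ to the first equation of \eqref{se} gives
\begin{equation}\label{bi}
\nabla\xi\we\Om'\equiv\nabla\alpha\we\Om .
\end{equation}
On a generic $L$ satisfying the equation, $\Om^2=\Om\we\Om'=0$ and $\Om'^2=-\Om\we\Om''\ne0$. So \eqref{bi} yields $e=-2e$. Hence $e=0$.

If $c=0$, then \eqref{bi} shows that $\nabla\alpha$ vanishes on admissible planes. So $\nabla\alpha\equiv f\Om'+g\Om$. From $\nabla^2\alpha\equiv0$ we get $\nabla f\equiv f(\xi'-\alpha)$. If $f\neq0$, this forces $\nabla\alpha\equiv0$, a contradiction. So $f=0$. Then $\nabla g\equiv-g\alpha$, and $g=0$ in the same way.
\end{proof}

\begin{lemma}\label{poly}
On $C$, the covectors
\begin{equation}\label{deg}
\gamma S,\qquad \alpha S+2\la\,\gamma S,\qquad \xi S+\la\,\alpha S+\la^2\gamma S
\end{equation}
are polynomials in $\la$ of degree at most one. The covector $\xi-(\nabla\log\chi)S$ is also polynomial.
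\end{lemma}

\begin{proof}
For sections $v,w,z$ of $C$ we have
$$d_J\Om(Sv,Sw,Sz)=\sum_{\rm cyc}\bigl(Sv(\om(w,Sz))-\om([Sv,Sw],z)\bigr).$$
This is a polynomial in $\la$, of degree at most one since $d\om=0$. By \eqref{se} it equals the value of $\xi S\we\om+\alpha S\we\om_S+\gamma S\we\om_{S^2}$ on $v,w,z$. Expand in $\om,\om_A,\om_{A^2}$ and apply Lemma \ref{LA}(b), which holds for this triple as well. This proves \eqref{deg}.

Next put $\Psi=\chi\Om^3$. For any covector $\mu$,
$$\mu\we\Psi=\mu S\we\om^3,\qquad 3\mu\we\chi\,\om\we\Om^2=\mu S(\tfrac12\operatorname{tr}S-S)\we\om^3 .$$
These identities are immediate for diagonalisable $A$ and extend by continuity. In particular $\Psi$ is polynomial and $\Psi'=\om^3$. Now \eqref{se} gives
$$d_J\Psi+\xi\we\om^3=(\nabla\log\chi+3\alpha)\we\Psi+3\gamma\we\chi\,\om\we\Om^2,$$
and the last claim follows.
\end{proof}

Call a hypersurface $t=\la-\phi=0$ \emph{invariant} if the holomorphic covector $(\nabla t)S$ vanishes along it. By Lemma \ref{poly}:
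\begin{itemize}
\item[$(*)$] At a root of $\chi$, the covector $\xi|_C$ has at most a simple pole. It is holomorphic there exactly when the root is invariant.
\end{itemize}

Adding a multiple of $\theta$ to $\xi$, we arrange that $\nabla\xi=c\Om$ on $C$. Put $\tOm=\Om-\theta\we\gamma$. Its kernel is spanned by a vector $U$ with $\theta(U)=1$ and $\om(U,\cdot)=\gamma S$. So $U$ is polynomial in $\la$.

\begin{lemma}\label{exact}
For a suitable extension of $\alpha$ to $TJ$,
\begin{equation}\label{ex}
\nabla\xi=c\,\tOm,\qquad \nabla\tOm=\alpha\we\tOm .
\end{equation}
If $c\ne0$, then $\alpha=\xi'-\nabla\log c$. If $c=0$, then $\nabla\alpha=0$. The functions $\xi(U)$ and $\alpha(U)$ are polynomial in $\la$.
\end{lemma}

\begin{proof}
Let $c\ne0$. The form $\Xi=\nabla\xi/c$ extends $\Om|_C$ and satisfies $\nabla\Xi=(\xi'-\nabla\log c)\we\Xi$. Comparing with \eqref{se} by Lemma \ref{LA}(b) gives $\Xi=\tOm$ and the formula for $\alpha$.

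Let $c=0$. A form $\theta\we\mu$ of degree 2 or 3 whose differential vanishes on $C$ is zero, because $\om\we\mu=0$ on $C$. Apply this first to $\nabla\xi$. Then extend $\alpha$ so that $\nabla\alpha=0$ on $C$, and apply it to $\nabla\alpha$ and to $\nabla\tOm-\alpha\we\tOm$.

Finally, evaluate the second equation of \eqref{ex} on $U,Sv,Sw$. The 1-form $\tOm(Sv,\cdot)$ is polynomial, and so is $\tOm'(U,Sv)=-\tOm(U',Sv)$. It follows that $\alpha(U)\om_S+\xi(U)\om$ is polynomial. The forms $\om_A$ and $\om$ are independent, so both coefficients are polynomial.
\end{proof}

\subsection{The Jacobi structure}

The field $\hat U=U+\xi(U)\pa_\la$ is holomorphic for finite $\la$. Consider its 9-dimensional local orbit space, realised as a transversal. If $c\ne0$, the form $\Theta=-\eta/c$ satisfies
$$d\Theta=\tOm+\alpha\we\Theta,\qquad \mathcal L_{\hat U}\Theta=\alpha(U)\Theta .$$
So, up to a unit, it descends to a meromorphic contact form. If $c=0$, then $\eta$ defines a foliation with locally conformally symplectic leaves. In either case we get a meromorphic Jacobi structure $(\Lambda,E)$, where $\Lambda$ is the inverse of $\tOm$ on $\ker\eta$.

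This structure is in fact holomorphic. Indeed, $\Lambda$ is the projection along $\hat U$ of the bivector
$$(df,dg)\mapsto\om^{-1}\bigl((\nabla f)S,\nabla g\bigr).$$
The latter is holomorphic, since $\xi S$ is polynomial and $\om^{-1}(\xi S,\xi)=0$. Its rank is at least that of $S$, hence at least six. The identity $[\Lambda,\Lambda]=\pm2E\we\Lambda$ then shows that $E$ is holomorphic.

We use the splitting theorem for Jacobi manifolds \cite{DLM}. \emph{If $\operatorname{rank}\Lambda\ge6$ at a point, then after a conformal rescaling
\begin{equation}\label{split}
\Lambda=\Lambda_T+\sum_{i=1}^3\pa_{p_i}\we(\pa_{q_i}-p_iE_T),\qquad E=E_T,
\end{equation}
where $(\Lambda_T,E_T)$ is a Jacobi structure on a threefold $T$.} Its proof is valid holomorphically. One passes to the homogeneous Poisson structure with fibre coordinate $s$, chooses $p,q$ vanishing at the point with $\{sp,q\}=1$, and applies Weinstein's splitting step to this pair. The step commutes with scaling and can be repeated.

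Hamiltonian flows preserve the degeneracy loci of a Jacobi structure. So a hypersurface along which $\Lambda^4$ or $\Lambda^4\we E$ drops to zero is invariant in the sense of $(*)$.

\subsection{The case $c\ne0$}

Put $Q=-1/c$, so that $\Theta=Q\eta$. The quadratic differential $Q\,d\la^2$ does not depend on the choice of $\la$. Choose $\la$ so that it is regular and non-zero at infinity. Then $c$ has order $\la^4$ at infinity.

Since $\Om^4=\om^4/\chi$, the holomorphic multivector $\Lambda^4\we E$ is a unit multiple of $c\chi$. So $c\chi$ is a polynomial of degree 8, and its roots $a_j$ are the poles of $\Theta$.

Near such a pole, \eqref{split} shows that $\Theta$ is a unit multiple of $\Theta_T+\sum p_i\,dq_i$. Here $\Theta_T$ is a contact form on $T$ with a pole of order $n\ge1$ along a surface $\Delta$. Near a generic point of $\Delta$, removing the pole from $\Theta_T$ gives a nowhere zero form $\eta_0$. There are two possibilities.

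\emph{The form $\eta_0$ does not vanish on $T\Delta$.} Rectify a vector field in $\ker\eta_0$ transversal to $\Delta$ to $\pa_t$, with $\Delta=\{t=0\}$. Let $x$ be a first integral of $\eta_0|_\Delta$. Then $\eta_0$ is proportional to $dx+h\,dy$ with $h|_\Delta=0$. After rescaling $t$, we have up to a unit
$$\Theta_T=t^{-n}dx+t^{-k}dy,\qquad k<n .$$
The Reeb field $(nt^k\pa_y-kt^n\pa_x)/(n-k)$ is holomorphic, so $k\ge0$. The form $\Theta_T\we d\Theta_T$ has a pole of order $n+k+1$. We assign the label $(n,k,1)$.

\emph{The form $\eta_0$ vanishes on $T\Delta$.} Rectify a vector field in $\ker\eta_0$ to $\pa_z$, with $\Delta=\{x=0\}$. Then $\eta_0$ is proportional to $dx+h\,dy$ with $h|_\Delta=0$. Changing $x$, we may also assume $h|_{z=0}=0$. As $h_z$ is a unit times a positive power of $x$, a change of $z$ gives, up to a unit,
$$\Theta_T=x^{-n}dx+x^{-k}z\,dy,\qquad k<n .$$
The bivector $\Lambda_T$ vanishes to order exactly $k$, so $k\ge0$. The form $\Theta_T\we d\Theta_T$ has a pole of order $n+k$. We assign the label $(n,k,0)$.

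The weight of each label is the multiplicity of the root of $c\chi$, so the weights add up to 8. In both cases
$$\Theta=P_1dx+P_2dy+\text{holomorphic},$$
where $P_1$ has a pole of order $n$ and $P_2$ has one of order at most $k$. The hypersurface $\la=a_j$ is invariant, so $\xi$ is holomorphic there by $(*)$ and Lemma \ref{exact}. Hence $Q$ has a pole of order exactly $n$, which means that $x'\ne0$.

The points $a_j$ and the jets of $x,y$ define a map $J\to B$. After a M\"obius change of $\la$, its image lies in a slice $N$. The principal parts of $\Theta$ have the shape \eqref{pp}. Since $Q=O(\la^{-4})$, they define a lift $\Phi:J\to T^*N$.

By \eqref{deg} we have $Q\xi=O(\la^{-2})$ on $C$. So, modulo $\theta$, the form $\Theta$ is the sum of its principal parts, that is, the pull-back of the form of Section \ref{sIV}. The sum of the residues of $Q\xi|_C$ vanishes, so $\Phi^*\vartheta=f\theta$ for some function $f$.

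Suppose $f=0$. Then $\Phi$ has rank at most five, so $\ker d\Phi\cap C$ has dimension at least three. This subspace lies in the kernel of the pull-back of \eqref{OmIV}, which is $\Om$ plus a multiple of $\om$. That is impossible, because the eigenspaces of $A$ are two-dimensional.

So $f\ne0$, and $\Phi$ induces a local contactomorphism $J\to\PP T^*N$. It takes the equation $\Om\we\Om=0$ to \eqref{IV}.

\subsection{The case $c=0$}

\emph{Step 1: normalisation.} Take a first integral $z$ of $\eta$ near a generic leaf, with a simple pole on that leaf. Choose $\la$ so that $z=\la+O(1/\la)$ there. Then $\xi=O(1/\la)$, so $\xi S$ is independent of $\la$.

By \eqref{deg}, $\gamma S=g$ is independent of $\la$ and $\alpha S+\la g$ is too. The leading term of $\nabla\alpha\equiv0$ gives $dg\equiv0$. So $g=d\psi|_C$ for some function $\psi$, and replacing $\theta$ by $e^\psi\theta$ makes $g=0$. Now $\tOm=\Om$ and $U=Z$.

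Contracting \eqref{ex} with $Z$ gives $\mathcal L_ZA=\xi(Z)+\alpha(Z)S$. As $A$ is not scalar and $\xi(Z)=O(1/\la)$, all three terms vanish. The first two coefficients at infinity of $\nabla\xi=\nabla\alpha=0$ now give
$$\xi=da\,S^{-1},\qquad \alpha=db\,S^{-1},\qquad dd_Aa=dd_Ab=0 .$$
Here $a,b,A$ live on the symplectic 8-manifold $Y=J/Z$.

\medskip
\emph{Step 2: the roots of $\chi$.} Let $\phi$ be a root of multiplicity $m$, and put $t=\la-\phi$. We construct a cyclic $R$-submodule $K_\phi$ of dimension $m$ in the corresponding root subspace of $T^*Y$. It will contain the components of $da$ and $db$ in that subspace. Note that $\Lambda^4$ corresponds to the 1-form $\chi\eta$.

Suppose the root is not invariant. Then $\Lambda^4\ne0$ on it, so $m=1$ by $(*)$, and $\nabla t=\rho/t+\nu_0+\nu_1t+\cdots$ with $\rho\ne0$. The polar terms of $\nabla^2t=0$ and $\nabla\alpha=0$ give
$$\nu_0\we\rho=0,\qquad d\rho+2\rho\we\nu_1=0,\qquad \rho\we\operatorname{res}\alpha=0 .$$
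So $\rho$ is proportional to $dx$ for a function $x$ with $dx\,A=\phi\,dx$. Put $K_\phi=\langle dx\rangle$.

Suppose the root is invariant. Then $\xi$ is holomorphic, so the component of $da$ vanishes. In \eqref{split} we have $\Lambda_T\we E_T=0$, and $\Lambda_T$ vanishes to order exactly $m$ on the surface $t=0$. Along the leaves, $\alpha$ is the sum of a holomorphic form and a closed form $\alpha_T$ on the leaves of $T$, with $E_T=\pm\Lambda_T(\alpha_T)$.

Choose a line field on $T$ tangent to the leaves and to the surface $t=0$. If $\alpha_T$ has a pole, take its kernel, which is tangent to that surface because $\alpha_T$ is closed. Let $x$ be a first integral of the line field with $\nabla x\ne0$. Then $E_T(x)=O(t^m)$, and so $\Lambda(dx)=O(t^m)$. Thus
\begin{equation}\label{chain}
(\nabla x)S=O(t^m),\qquad \nabla x\we\nabla t=O(t),\qquad \alpha\in t^{-m}\cO\cdot\nabla x+\text{holomorphic}.
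\end{equation}
By the first relation, the first $m$ Taylor coefficients of $\nabla x$ form a Jordan chain. Let $K_\phi$ be their span. It contains the component of $db$ by the third relation.

\medskip
\emph{Step 3: the Lagrangian fibration.} The sum $K=\bigoplus K_\phi$ is a cyclic module of dimension four, hence Lagrangian. It contains $da$ and $db$. It also contains each $d\phi=\xi-\nabla t$, by the relation $\nu_0\we\rho=0$ or by \eqref{chain}.

For an invariant root expand $x=\sum x_lt^l$, so that $\nabla x=\sum t^ldx_l+x'(\xi-d\phi)$. The values of $\xi$ lie in the sum of the $K_\phi$ over the non-invariant roots. So $K$ is spanned by the differentials of the following functions: $x$ for the non-invariant roots, and $\phi,x_0,\dots,x_{m-1}$ for the invariant ones. Hence $K$ is the conormal bundle of a Lagrangian fibration $Y\to M$.

For an invariant root we have $(\nabla t)S=-t\,d\phi$. Together with \eqref{chain} this gives
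$$d\phi\,A=\phi\,d\phi-da,\qquad dx_l\,A=\phi\,dx_l+dx_{l-1}-l\,x_l\,d\phi\qquad(0\le l<m,\ x_{-1}=0).$$
For a non-invariant root $dx\,A=\phi\,dx$. All right-hand sides are pulled back from $M$. So $A$ projects to an operator on $M$ with minimal polynomial $\chi$, and $a,b$ descend to $M$.

\medskip
\emph{Step 4: the zero section.} By \eqref{ex}, the forms $\om_{A^i}$ generate a differential ideal. An integral element containing a cyclic vector $v$ lies in $Rv$ and has polar space $Rv$. So a flag starting with $v$ is regular. The Cartan--K\"ahler theorem \cite{BCG} gives an integral fourfold tangent to $Rv$, and we choose $Rv$ transversal to the fibres.

Identify $Y$ with $T^*M$, taking this fourfold as the zero section. Let $\vartheta$ be the Liouville form, so that $\theta=\vartheta-du$, and put $\beta=\vartheta S^{-1}$. The 2-form $\Om-\nabla\beta+\alpha\we\beta$ annihilates vertical vectors and is killed by $\nabla-\alpha\we{}$. So it is pulled back from $M$. It vanishes on the zero section, and therefore
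$$\Om=\nabla\beta-\alpha\we\beta .$$
The $\la^{-2}$ term gives $\om_A=d(\vartheta\circ A)-db\we\vartheta$. Thus the equation is \eqref{III}.

Finally, restrict $\Om$ to the graph of an arbitrary $du$. The lifts of $Sv,Sw$ to this graph lie in $S(TY)$ up to vertical vectors with polynomial coefficients, and $\Om$ vanishes on pairs of vertical vectors. So the left-hand side of \eqref{db} is polynomial in $\la$. Hence $du(S^{-1}n(v,w))$ is polynomial and $O(1/\la)$. This gives $n=0$, which completes \eqref{GT}.

\subsection{Non-equivalence}\label{noneq}

The frozen equation separates Classes I and II from Classes III and IV.

For the wave type, the fibration $J\to N$ is intrinsic. In Class I the lifted $\alpha$-planes span a rank three distribution on $N\times\PP^1$. In Class II they span one of rank four. Otherwise all $K_H$ would lie in one three-dimensional space. Then $\zeta(X_k^0)\zeta(X_l^1)-\zeta(X_l^0)\zeta(X_k^1)$ would vanish for all $\zeta$ and all $k,l$ in that space, contradicting the definition of a Lax module.

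For the heavenly type, the parameter $\la$ is intrinsic up to M\"obius transformations. Indeed, the parameter $\tilde\la(L,\la)$ of another presentation \eqref{pf} is constant along the lifted $\alpha$-planes of the frozen equation. Adding $\zeta^3$ to 3-jets shows that its derivative in the direction $\zeta^2$ vanishes for generic characteristic $\zeta$. These directions span the tangent space of the frozen equation, so $\tilde\la$ is independent of $L$. The formula $\Pi_\la=(\la-A)\Pi_\infty$ then determines $A$.

Consequently $\eta$ modulo $\theta$, the roots of $\chi$, and $c$ up to scale are contact invariants. We have $c=0$ in Class III and $c=-1/Q\ne0$ in Class IV. By Proposition \ref{PIV}, these invariants also determine the labels. Theorem \ref{T1} is proved, and Theorem \ref{T2} follows by \cite{CK}.\hfill$\square$

\section{Symmetries of integrable equations}

In \cite{BFKN} an integrable PDE in 4D was found that is not contact equivalent to a translationally invariant one. That example still has an infinite-dimensional symmetry algebra. The classification gives a stronger statement.

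\begin{proposition}
The integrable equation \eqref{eight} has no non-zero infinitesimal contact symmetries, even locally.
\end{proposition}

\begin{proof}
By Section \ref{noneq}, a contact symmetry preserves the quadratic differential $\sum r_j\,d\la^2/(\la-a_j)$ up to scale and M\"obius transformations. This differential determines the point of $J=\PP T^*\mathcal M_{0,8}$ up to a permutation of the poles. So a one-parameter family of symmetries through the identity is constant.
\end{proof}

\end{document}
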